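# A short proof of Tsai's theorem on the Atlas model, by time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsai proved that a tilted Poisson process is stationary for the infinite Atlas model, seen in a frame moving at constant speed. We give a short proof for the full range of parameters, working directly with the infinite system. On a bounded time interval, the law of the model has a density with respect to a reversible system of independent Brownian motions. One application of Itô's formula shows that this density is unchanged by time reversal. Hence the model is reversible, and in particular stationary. The same argument proves the extension to finitely many rank-dependent drifts that Tsai proposed.

## 1. Introduction

### The model and the theorem

For a real sequence $x=(x_i)_{i\ge1}$ with $x_i\to\infty$, let $x_{(1)}\le x_{(2)}\le\cdots$ be its increasing rearrangement. We identify the unlabelled configuration $\{x_i\}$ with this rearrangement. Let $b(x)\in\ell^2$ be the unit coordinate vector of the lowest particle, with ties resolved in favour of the smallest label. Put
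$$
\mathcal U=\Big\{x:\ x_i\to\infty,\ \ \sum_i e^{-\alpha x_i^2}<\infty\ \text{ for all }\alpha>0\Big\},\qquad
\mathcal V=\big\{\{x_i\}:x\in\mathcal U\big\}.
$$

The *infinite Atlas model* with drift $\gamma\in\mathbb R$ is a $\mathcal U$-valued weak solution of
$$
dX_i(t)=\gamma\, b_i(X(t))\,dt+dW_i(t),\qquad i\ge1. \tag{1}
$$
Here the $W_i$ are independent standard $(\mathcal F_t)$-Brownian motions and $X$ is adapted. From every initial point in $\mathcal U$, a solution exists and is unique in law [S, Theorem 3.2]. This only serves to define the model: our argument applies to any weak solution.

Let $\mu_a$ be the law of the Poisson point process on $\mathbb R$ with intensity $ae^{a\xi}\,d\xi$. Write $\gamma_-=\max(-\gamma,0)$. The law $\mathrm{Gamma}(\alpha,1)$ has density $u^{\alpha-1}e^{-u}/\Gamma(\alpha)$, and $\mathrm{Exp}(r)$ has rate $r$.

**Theorem 1** (Tsai [T, Theorem 1.1]). *Let $\gamma\in\mathbb R$ and $a>2\gamma_-$.*

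**(a)** *We have $c:=\mathbf E_{\mu_a}e^{2\gamma X_{(1)}}=\Gamma(1+2\gamma/a)\in(0,\infty)$, and*
$$
d\nu_a=c^{-1}e^{2\gamma X_{(1)}}\,d\mu_a
$$
*defines a probability measure supported on $\mathcal V$. Under $\nu_a$,*
$$
e^{aX_{(1)}}\sim\mathrm{Gamma}(1+2\gamma/a,\,1),\qquad
\big(X_{(k+1)}-X_{(k)}\big)_{k\ge1}\sim\bigotimes_{k\ge1}\mathrm{Exp}(2\gamma+ka).
$$

**(b)** *If $X$ solves (1) and $\{X_i(0)\}\sim\nu_a$, then $\{X_i(t)+at/2\}\sim\nu_a$ for all $t\ge0$.*

We prove (b) in a stronger form. Define the ranked and shifted process
$$
Y_k(t)=X_{(k)}(t)+\tfrac{a}{2}t,\qquad Y=(Y_k)_{k\ge1}.
$$

**Theorem 2.** *Under the assumptions of Theorem 1(b), for every $T>0$ the processes $(Y(t))_{0\le t\le T}$ and $(Y(T-t))_{0\le t\le T}$ have the same law.*

Comparing the two processes at $t=0$ gives Theorem 1(b).

### Previous work

Pal and Pitman [PP] introduced the infinite model and showed that i.i.d. $\mathrm{Exp}(2\gamma)$ gaps are stationary when $\gamma>0$. Sarantsev and Tsai [ST] showed that the gap laws in Theorem 1(a) are stationary. They used the theory of reflected Brownian motion and a specially tuned sequence of finite systems.

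Stationarity of the whole configuration is due to Tsai [T]. His is the only proof I know of, and later work such as [BBR] quotes the result from him. His argument for (b) has five stages:

1. Pass to $n$ particles and mollify the drift.
2. Prove decay estimates for the backward equation and its derivatives, in order to integrate by parts against an infinite measure.
3. Remove the mollification, using Girsanov's theorem and local times.
4. Average over a Poisson number of particles and estimate the boundary errors.
5. Show that the finite systems converge to the infinite one. For this stage [T] omits the details and refers to the techniques of [S, ST].

### What is new

The proof below replaces these five stages with one identity, formula (7), which displays the density of the stationary model as a function invariant under time reversal. It uses no finite particle systems, PDE estimates, tightness arguments, local times or reflected Brownian motion. It uses no result from [T] or [ST]. Part (a) reduces to a change of variables, in place of the truncation and Rényi representation used in [T].

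The proof also gives reversibility, which is not shown in [T]. Sections 2 and 3 contain the complete proof of Theorems 1 and 2. Section 4 is a supplement that proves the extension to finitely many drifts, suggested without proof in [T].

The ingredients have the following origins.

- Girsanov's theorem was used to construct the infinite model in [PP].
- Invariance of $\mu_a$ for independent particles is classical [BR, L].
- The view of $2\gamma x_{(1)}$ as a potential is Tsai's.
- Girsanov transformations of gradient type are known to preserve symmetry, and this is tied to additive functionals that are even under time reversal; see [F, CFTYZ]. We borrow this idea but none of that theory. We check evenness directly, using the familiar log-sum-exp approximation of a minimum.

### Tools

We use the mapping and marking theorems for Poisson processes [K]. From stochastic calculus we use the one-dimensional Itô formula, Girsanov's theorem and Lévy's characterization [RY].

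Throughout, $\|\cdot\|$ is the $\ell^2$ norm. Let $B_i$ be independent Brownian motions, and let $h$ be a progressive $\ell^2$-valued process with $\mathbf E\int_0^T\|h\|^2dt<\infty$. As usual,
$$
\int h\cdot dB=\sum_i\int h_i\,dB_i
$$
converges in $L^2$ and is a continuous martingale with quadratic variation $\int\|h\|^2dt$.

## 2. Proof of Theorem 1(a)

Under $\mu_a$, the points $\tau_k=e^{aX_{(k)}}$ are the arrival times of a rate-one Poisson process on $(0,\infty)$. The weight $e^{2\gamma X_{(1)}}$ equals $\tau_1^{2\gamma/a}$, where $\tau_1\sim\mathrm{Exp}(1)$ and $2\gamma/a>-1$. This gives both the value of $c$ and the Gamma law of $\tau_1$ under $\nu_a$.

By the law of large numbers, $X_{(k)}=a^{-1}\log k+o(1)$ almost surely. Hence $\mu_a$ and $\nu_a$ are supported on $\mathcal V$, and almost surely
$$
\sum_k e^{-\lambda X_{(k)}}<\infty\qquad\text{for all }\lambda>a. \tag{2}
$$

The vector $(\tau_1,\dots,\tau_n)$ has $\mu_a$-density $e^{-t_n}$ on $\{0<t_1<\dots<t_n\}$. So under $\nu_a$ the $n$ lowest points have density
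$$
c^{-1}a^n\exp\Big(2\gamma x_1+a\sum_{k=1}^n x_k-e^{ax_n}\Big),\qquad x_1<\dots<x_n .
$$
Change variables to $x_n\in\mathbb R$ and $z_k=x_{k+1}-x_k>0$ for $k<n$. The Jacobian is one, and the density becomes
$$
c^{-1}a^n\exp\big((2\gamma+na)x_n-e^{ax_n}\big)\prod_{k=1}^{n-1}e^{-(2\gamma+ka)z_k}. \tag{3}
$$
This is a product, so the first $n-1$ gaps are independent with the stated laws. Since $n$ is arbitrary, (a) follows. ∎

## 3. Proof of Theorem 2

Fix $T>0$. For $y\in C([0,T])^{\mathbb N}$ write $\hat y(t)=y(T-t)$. Call a measurable real function $L$ on this path space *even* if $L(\hat y)=L(y)$ for all $y$.

Say that $X$ is *free* under a probability measure $\mathbf P$ if
$$
X_i(t)=X_i(0)+B_i(t),\qquad 0\le t\le T,
$$
where $X(0)$ is $\mathcal F_0$-measurable, $\{X_i(0)\}\sim\mu_a$, and the $B_i$ are independent standard $(\mathcal F_t)$-Brownian motions.

For a free system and $\lambda>a$, the sum $\sum_i\sup_{t\le T}e^{-\lambda X_i(t)}$ is almost surely finite, because by (2) its conditional mean given $\mathcal F_0$ is finite. In particular $\min_{t\le T}X_i(t)\to\infty$ as $i\to\infty$. Thus $Y$ is well defined and has continuous coordinates.

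**Lemma 3.** *If $X$ is free, then $\hat Y$ and $Y$ have the same law.*

*Proof.* Let $0=t_0<\dots<t_n=T$ and $d_j=t_j-t_{j-1}$, and let $g_d$ be the centred Gaussian density of variance $d$. By the marking and mapping theorems, the vectors $(X_i(t_j)+at_j/2)_{0\le j\le n}$, $i\ge1$, form a Poisson process on $\mathbb R^{n+1}$ with intensity
$$
ae^{a\xi_0}\prod_{j=1}^n g_{d_j}\big(\xi_j-\xi_{j-1}-\tfrac a2d_j\big)
=a\,e^{a(\xi_0+\xi_n)/2-a^2T/8}\prod_{j=1}^n g_{d_j}(\xi_j-\xi_{j-1}).
$$
The right side is unchanged when both lists $(\xi_j)$ and $(d_j)$ are reversed. Hence $(Y(t_j))_j$ and $(Y(T-t_j))_j$ have the same law. ∎

**Lemma 4.** *If $X$ is free, there is an even function $L$ such that, almost surely,*
$$
\int_0^T b(X)\cdot dB=X_{(1)}(T)-X_{(1)}(0)+L(Y). \tag{4}
$$

*Proof.* For $\lambda>a$ put
$$
S_\lambda(x)=\sum_i e^{-\lambda x_i},\qquad
m_\lambda(x)=-\frac1\lambda\log S_\lambda(x),\qquad
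p^\lambda_i(x)=\frac{e^{-\lambda x_i}}{S_\lambda(x)},
$$
with $p^\lambda(x)=0$ if $S_\lambda(x)=\infty$. Note that $\|p^\lambda\|\le1$. We first prove (4) for the soft minimum $m_\lambda$, and then let $\lambda\to\infty$.

Let $w_i=p_i^\lambda(X(0))$ and $E_i(t)=e^{-\lambda B_i(t)-\lambda^2t/2}$. Then
$$
N(t):=e^{-\lambda^2t/2}\,\frac{S_\lambda(X(t))}{S_\lambda(X(0))}=\sum_i w_iE_i(t)
$$
is a convex combination of exponential martingales, with weights independent of $B$. By Jensen's inequality, $K=\sum_iw_i\sup_{t\le T}E_i(t)$ satisfies
$$
\mathbf EK^2\le\mathbf E\sup_{t\le T}E_1(t)^2<\infty.
$$
So the series for $N$ converges uniformly on $[0,T]$, almost surely and in $L^2$, and we may sum the equations $d(w_iE_i)=-\lambda w_iE_i\,dB_i$. Since $w_iE_i=Np_i^\lambda(X)$, this gives
$$
dN=-\lambda N\,p^\lambda(X)\cdot dB,\qquad N(0)=1 .
$$
The process $N$ is continuous and positive, so Itô's formula gives
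$$
\log N(T)=-\lambda\int_0^Tp^\lambda(X)\cdot dB-\frac{\lambda^2}2\int_0^T\|p^\lambda(X(t))\|^2dt .
$$
Permuting or translating the particles does not change $\|p^\lambda\|$, so we may replace $X(t)$ by $Y(t)$ in the last integral. Inserting the definition of $N(T)$ and rearranging, we obtain
$$
\int_0^Tp^\lambda(X)\cdot dB=m_\lambda(X(T))-m_\lambda(X(0))+L_\lambda(Y), \tag{5}
$$
where
$$
L_\lambda(y)=\frac\lambda2\int_0^T\big(1-\|p^\lambda(y(t))\|^2\big)\,dt. \tag{6}
$$
The substitution $t\mapsto T-t$ shows that $L_\lambda$ is even.

Now let $\lambda\to\infty$. Suppose $x$ has a unique lowest particle and $S_\lambda(x)<\infty$ for $\lambda>a$. Then $\sum_ie^{-\lambda(x_i-x_{(1)})}\to1$ by dominated convergence, and therefore
$$
m_\lambda(x)\to x_{(1)},\qquad \|p^\lambda(x)-b(x)\|\to0 .
$$
For each fixed $t\in[0,T]$ this applies almost surely to $x=X(t)$, since the $X_i(t)$ are almost surely distinct. By Itô's isometry and bounded convergence,
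$$
\mathbf E\Big|\int_0^T\big(p^\lambda(X)-b(X)\big)\cdot dB\Big|^2
=\int_0^T\mathbf E\,\|p^\lambda(X(t))-b(X(t))\|^2\,dt\longrightarrow0 .
$$
Choose a deterministic sequence $\lambda_n\to\infty$ along which these stochastic integrals converge almost surely. By (5), $L_{\lambda_n}(Y)$ then converges almost surely as well. Define $L(y)=\lim_nL_{\lambda_n}(y)$ where a finite limit exists, and $L(y)=0$ elsewhere. Then $L$ is even, and (5) becomes (4) in the limit. ∎

**Proof of Theorem 2.** Let $X$ solve (1) under a measure $\mathbf Q$, with $\{X_i(0)\}\sim\nu_a$. Since $\|b\|=1$, the process $\beta(t)=\int_0^tb(X)\cdot dW$ is a standard $(\mathcal F_t)$-Brownian motion. On $\mathcal F_T$ define
$$
d\mathbf P=c\,e^{-2\gamma X_{(1)}(0)}\cdot e^{-\gamma\beta(T)-\gamma^2T/2}\,d\mathbf Q .
$$
The second exponential has conditional mean one given $\mathcal F_0$. Hence $\mathbf P$ is a probability measure equivalent to $\mathbf Q$, and $\{X_i(0)\}\sim\mu_a$ under $\mathbf P$. By Girsanov's theorem and Lévy's characterization, the processes
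$$
B_i:=X_i-X_i(0)=W_i+\gamma\langle\beta,W_i\rangle
$$
are independent standard $(\mathcal F_t)$-Brownian motions on $[0,T]$ under $\mathbf P$. Thus $X$ is free under $\mathbf P$.

We have $\int_0^Tb(X)\cdot dB=\beta(T)+\gamma T$, and so
$$
\frac{d\mathbf Q}{d\mathbf P}=c^{-1}\exp\Big(2\gamma X_{(1)}(0)+\gamma\int_0^Tb(X)\cdot dB-\frac{\gamma^2T}2\Big).
$$
By Lemma 4, this equals
$$
\boxed{\ \frac{d\mathbf Q}{d\mathbf P}=R(Y):=c^{-1}e^{-\gamma(\gamma+a)T/2}\,\exp\Big(\gamma\big[Y_1(0)+Y_1(T)+L(Y)\big]\Big).\ } \tag{7}
$$
The function $R$ is even. Therefore, by Lemma 3, every bounded measurable $F$ satisfies
$$
\mathbf E_{\mathbf Q}F(\hat Y)
=\mathbf E_{\mathbf P}\big[R(\hat Y)F(\hat Y)\big]
=\mathbf E_{\mathbf P}\big[R(Y)F(Y)\big]
=\mathbf E_{\mathbf Q}F(Y).
$$
This proves Theorem 2, and with it Theorem 1(b). ∎

## 4. Supplement: finitely many drifts

Let $\gamma_1,\dots,\gamma_m\in\mathbb R$, and set $\gamma_j=0$ for $j>m$. Consider a $\mathcal U$-valued weak solution of
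$$
dX_i(t)=\sum_{j=1}^m\gamma_j\,\mathbf 1\{X_i(t)\text{ has rank }j\}\,dt+dW_i(t), \tag{8}
$$
with ties resolved by label. Put
$$
V(x)=\sum_{j=1}^m\gamma_jx_{(j)},\qquad r_k=2(\gamma_1+\dots+\gamma_k)+ka.
$$
Tsai [T, Section 1] predicted the stationary law in the next theorem. Stationarity of its gaps is known from [ST].

**Theorem 5.** *Suppose $a>0$ and $r_1,\dots,r_m>0$. Then $J=\mathbf E_{\mu_a}e^{2V}$ is finite, and the gaps under $d\nu=J^{-1}e^{2V}d\mu_a$ have law $\bigotimes_k\mathrm{Exp}(r_k)$. If $X$ solves (8) with $\{X_i(0)\}\sim\nu$, then the conclusion of Theorem 2 holds. In particular $Y(t)\sim\nu$ for all $t\ge0$.*

*Proof.* All the $r_k$ are positive. For $n\ge m$, the change of variables leading to (3) turns the density of the $n$ lowest points under $e^{2V}d\mu_a$ into
$$
a^n\exp(r_nx_n-e^{ax_n})\prod_{k<n}e^{-r_kz_k}.
$$
This is an integrable product, which proves the claims about $J$ and the gaps.

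Let $s_k(x)=x_{(1)}+\dots+x_{(k)}$, and let $b^k(x)$ be the indicator vector of the $k$ lowest particles. We claim that for a free system
$$
\int_0^Tb^k(X)\cdot dB=s_k(X(T))-s_k(X(0))+L^k(Y),\qquad\text{with }L^k\text{ even}. \tag{9}
$$

Indeed, $s_k(x)$ is the minimum of $x_A=\sum_{i\in A}x_i$ over sets $A\subset\mathbb N$ of size $k$. In the proof of Lemma 4, take
$$
S_\lambda(x)=\sum_{|A|=k}e^{-\lambda x_A}\le\Big(\sum_ie^{-\lambda x_i}\Big)^k,\qquad
p^\lambda(x)=\frac1{S_\lambda(x)}\sum_{|A|=k}e^{-\lambda x_A}\,\mathbf 1_A ,
$$
so that $\|p^\lambda\|\le\sqrt k$. Now $N(t)=e^{-k\lambda^2t/2}S_\lambda(X(t))/S_\lambda(X(0))$ is a convex combination $\sum_Aw_AE_A(t)$ of the martingales $E_A(t)=e^{-\lambda B_A(t)-k\lambda^2t/2}$.

As before, $K=\sum_Aw_A\sup_{t\le T}E_A(t)$ lies in $L^2$. The partial sums of $\sum_Aw_AE_A\mathbf 1_A$ have norm at most $\sqrt k\,K$, so termwise summation again gives $dN=-\lambda Np^\lambda(X)\cdot dB$. Thus (5) holds, with $k-\|p^\lambda\|^2$ in place of $1-\|p^\lambda\|^2$ in (6). When the particles are distinct, the minimizing set $A$ is unique, so $m_\lambda\to s_k$ and $p^\lambda\to b^k$. The same passage to the limit proves (9).

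Finally, put $\delta_k=\gamma_k-\gamma_{k+1}$. Then $V=\sum_{k\le m}\delta_ks_k$, and the drift in (8) is $v=\sum_{k\le m}\delta_kb^k$, whose squared norm is the constant $\sum_j\gamma_j^2$. Make the change of measure of Section 3, with $J$, $V$ and $v$ in place of $c$, $\gamma x_{(1)}$ and $\gamma b$. Then $X$ is free under $\mathbf P$, and by (9)
$$
\frac{d\mathbf Q}{d\mathbf P}=\text{const}\cdot\exp\Big(V(Y(0))+V(Y(T))+\sum_{k\le m}\delta_kL^k(Y)\Big).
$$
This is an even function of $Y$, so Lemma 3 finishes the proof as before. ∎

## References

[BBR] S. Banerjee, A. Budhiraja and P. Rudzis, *Fluctuations of the Atlas model from inhomogeneous stationary profiles*, arXiv:2310.04545.

[BR] B. M. Brown and S. I. Resnick, *Extreme values of independent stochastic processes*, J. Appl. Probab. 14 (1977), 732–739.

[CFTYZ] Z.-Q. Chen, P. J. Fitzsimmons, M. Takeda, J. Ying and T.-S. Zhang, *Absolute continuity of symmetric Markov processes*, Ann. Probab. 32 (2004), 2067–2098.

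[F] P. J. Fitzsimmons, *Absolute continuity of symmetric diffusions*, Ann. Probab. 25 (1997), 230–258.

[K] J. F. C. Kingman, *Poisson Processes*, Oxford University Press, 1993.

[L] T. M. Liggett, *Random invariant measures for Markov chains, and independent particle systems*, Z. Wahrsch. Verw. Gebiete 45 (1978), 297–313.

[PP] S. Pal and J. Pitman, *One-dimensional Brownian particle systems with rank-dependent drifts*, Ann. Appl. Probab. 18 (2008), 2179–2207.

[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[S] A. Sarantsev, *Infinite systems of competing Brownian particles*, Ann. Inst. Henri Poincaré Probab. Stat. 53 (2017); arXiv:1403.4229.

[ST] A. Sarantsev and L.-C. Tsai, *Stationary gap distributions for infinite systems of competing Brownian particles*, Electron. J. Probab. 22 (2017), no. 56, 1–20.

[T] L.-C. Tsai, *Stationary distributions of the Atlas model*, Electron. Commun. Probab. 23 (2018), 1–10; arXiv:1702.02043. Our description of the proof follows the arXiv version.
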